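\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pmax{P_{\max}}
\def\PNB{P_{\mathrm{NB}}}
\def\Ptilt{P_{\mathrm{tilt}}}
\def\opt{\mathrm{opt}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}

\begin{document}
\title{Next Breakpoint and Max Value for Parametric Global Minimum Cuts
in Essentially Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Parametric Global Minimum Cuts in Essentially Linear Time}
\institute{}
\maketitle

\begin{abstract}
Let the edge costs of a graph with $n$ vertices and $m$ edges be affine
functions of a fixed number $d$ of parameters. Aissi, McCormick and
Queyranne showed how to find the next breakpoint of the minimum cut value
along a ray in $O(n^2\log^3n)$ randomized time, and how to maximize this
value in $O(n^4\log^{d-1}n)$ deterministic time. We reduce both problems to
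the non-parametric one with no logarithmic loss: a minimum cut algorithm
with running time $T$ yields randomized algorithms with running time
$O(T+m\,\alpha(m,n))$, where $\alpha$ is the inverse Ackermann function.
With the recent linear-time minimum cut algorithm this is
$O(m\,\alpha(m,n))$, which is linear, and so optimal, when
$m\ge n\log^*n$. We also give deterministic algorithms that run in
$m\log^{2d+O(1)}n$ time.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices and $m$
edges. A \emph{cut} is a set $\emptyset\ne C\subsetneq V$, and $\delta(C)$
is the set of edges with exactly one end in $C$. Given functions
$c^0,\dots,c^d:E\to\mathbb Z$ of arbitrary sign, the cost of an edge at the
parameter $\mu\in\R^d$ is $c_\mu(e)=c^0(e)+\sum_i\mu_ic^i(e)$. For any edge
weights $w$ we write $w(C)=\sum_{e\in\delta(C)}w(e)$. The minimum cut value
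$Z(\mu)=\min_Cc_\mu(C)$ is concave and piecewise linear.

We work in the setting of Aissi, McCormick and Queyranne~\cite{AMQ}. The
dimension $d$ is fixed, and $\mu$ ranges over a rational simplex $M$ on
which every edge cost is non-negative. They posed two problems.
\begin{description}
\item[$\PNB(M)$] For a rational point $\mu^0\in M$ and a direction
$\nu\in\mathbb Z^d$, find the first point of $M$ on the ray $\mu^0+\lambda\nu$,
$\lambda>0$, at which the slope of $Z$ changes, if there is one.
\item[$\Pmax(M)$] Find a maximizer of $Z$ on $M$, and the maximum value.
\end{description}
The first problem is the basic question of sensitivity analysis. The second
asks how to divide a budget among a few resources so as to make a network
as hard as possible to disconnect.

Arithmetic operations and comparisons have unit cost, and so does drawing a
uniform, Bernoulli or geometric random variable. Hidden constants may
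depend on $d$. All bounds are independent of the size of the costs.

\subsection{Related works}

Table~\ref{tab:summary} lists the relevant bounds. The whole function $Z$
has a strongly polynomial number of facets~\cite{AMMQ,Kar16}, but building
it is much slower than any algorithm in the table.
Tokuyama~\cite{Tok01} solved $\Pmax$ by applying Megiddo's parametric
search~\cite{Meg83} to a parallel contraction algorithm. Aissi, McCormick
and Queyranne~\cite{AMQ} gave the other parametric bounds in the table,
and we know of no later improvement. They asked whether $\PNB$ has a
near-linear randomized algorithm and whether $\Pmax$ has a faster
randomized algorithm for $d>1$. They also presented evidence that $\PNB$ is
the easier of the two problems.

\begin{table}[ht]
\centering
\begin{tabular}{|r||l|l|}\hline
Problem & Deterministic & Randomized\\\hline
Non-parametric & $m\log^{O(1)}n$ \cite{HLRW} &
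 $O(m\log^2n)$ \cite{GMW}, $O(m)$ \cite{GH}\\\hline
$\PNB$ & $O(mn+n^2\log n)$ \cite{AMQ} & $O(n^2\log^3n)$ \cite{AMQ}\\
$\Pmax$ & $O(n^4\log^{d-1}n)$ \cite{AMQ} &
 $O(n^2\log^{4d+1}n)$ \cite{Tok01}\\\hline\hline
This paper, $\PNB$ & $m\log^{O(1)}n$ & $O(m\,\alpha(m,n))$\\
This paper, $\Pmax$ & $m\log^{2d+O(1)}n$ & $O(m\,\alpha(m,n))$\\\hline
\end{tabular}
\caption{Running times. The randomized bounds of \cite{GH} and of this
paper have constant success probability; high probability costs a factor
$O(\log n)$.}\label{tab:summary}
\end{table}

For fixed costs, Karger~\cite{Kar00} obtained near-linear time by finding a
spanning tree that crosses a minimum cut at most twice. Gawrychowski, Mozes
and Weimann~\cite{GMW} improved his bound to $O(m\log^2n)$, and Henzinger,
Li, Rao and Wang~\cite{HLRW} made the approach deterministic. A recent
preprint of Gholami and Hajiaghayi~\cite{GH} gives $O(m)$ time with
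constant success probability. (An earlier version gives
$O(m+n\log^{(h)}n)$ for every fixed $h$, where $\log^{(h)}$ is the $h$-fold
logarithm.) One could also try parametric search on a parallel version of
Karger's algorithm, such as~\cite{AB}, but this loses logarithmic factors
for every parameter.

\subsection{Our results}

Our main result (Theorem~\ref{thm:rand}) turns any minimum cut algorithm
with running time $T$ into randomized algorithms for $\PNB$ and $\Pmax$
with running time $O(T+m\,\alpha(m,n))$. The minimum cut algorithm is used
as a black box. This answers both questions of~\cite{AMQ}. It also shows
that, for randomized algorithms and up to a factor $\alpha(m,n)$, neither
problem is harder than a single minimum cut computation.
Theorem~\ref{thm:det} improves both deterministic bounds of~\cite{AMQ} to
near-linear time, by a more conventional use of parametric search.

The randomized algorithm treats $\Pmax$ as a linear program with $d+1$
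variables and one constraint for each cut. Its optimum is determined by
$d+1$ cuts. Suppose we have spanning trees such that each of these cuts
crosses one of them $O(1)$ times. Then the cuts survive in a constant
number of much smaller contractions of $G$, and we can recurse using
Clarkson's algorithm~\cite{Cla95}. This way of reducing optimization to
decision is due to Chan~\cite{Chan99,Chan04}. The difficulty is that the
right trees depend on the unknown optimum. As in the randomized algorithm
for $\PNB$ in~\cite{AMQ}, we contract at parameter values that solve a
relaxation. We show that eleven relaxations are enough to build one tree,
and that each tree catches one more of the cuts we need.

\subsection{Relating $\PNB$ and $\Pmax$}

Let $\Ptilt$ be the problem of maximizing $Z(\mu)-\ell(\mu)$ over $M$, for
a given affine function $\ell$. It contains $\Pmax$. The oracle reduction
of~\cite{AMQ}, which shifts all slopes by a half-integer, shows that it
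also contains $\PNB$.

\begin{lemma}\label{lem:tilt}
$\PNB$ reduces in $O(m)$ time to one minimum cut computation and one
instance of $\Ptilt$ with $d=1$.
\end{lemma}
\begin{proof}
Parametrize the part of the ray inside $M$ by $t\in[0,1]$. After clearing
denominators, the costs are $(1-t)a+ta'$ with $a,a'$ non-negative and
integral. A minimum cut $C$ for the costs $(1+\sum_ea'(e))\,a+a'$ minimizes
$(a(C),a'(C))$ lexicographically. Hence the initial slope of $Z$ is
$\sigma=a'(C)-a(C)$. All slopes are integers, so $Z(t)-(\sigma-\frac12)t$
increases up to the first breakpoint and decreases after it. Its unique
maximizer is that breakpoint, or $t=1$ if there is none in $(0,1)$. \qed
\end{proof}

\section{A randomized contraction algorithm}\label{sec:rand}

\begin{theorem}\label{thm:rand}
Suppose that, in graphs with at most $m$ edges, at most $n$ vertices and
non-negative rational costs, a minimum cut can be found with probability
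at least $2/3$ in expected time $T(m,n)$. Suppose also that
$T(\theta m,\theta n)\le\theta\,T(m,n)$ for $2/n\le\theta\le1$. Then, for
every fixed $d$, problems $\PNB$ and $\Pmax$ can be solved with probability
at least $2/3$ in expected time $O(T(m,n)+m\,\alpha(m,n))$.
\end{theorem}

Here $\alpha(m,n)=\min\{i\ge1:A(i,\lceil m/n\rceil)>\log n\}$, where $A$ is
Ackermann's function. It is $O(1)$ when $m\ge n\log^*n$.

\begin{corollary}
With the algorithm of~\cite{GH}, both problems can be solved in expected
time $O(m\,\alpha(m,n))$. With that of~\cite{GMW}, the time is
$O(m\log^2n)$.
\end{corollary}

\subsection{The linear program}

Put $D=d+1$, and let $a_i(e)\ge0$ be the cost of $e$ at the $i$th vertex of
$M$. In barycentric coordinates the parameter is a point $x$ of
$\Delta=\{x\in\R^D_{\ge0}:\sum_ix_i=1\}$, and $c_x(e)=\sum_ix_ia_i(e)$. In
this section every graph is a connected multigraph whose edges carry such
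vectors $a(e)$. A \emph{quotient} is obtained by identifying vertices and
deleting loops, and we regard its cuts as cuts of the original graph.
Parallel edges can be merged in linear time by adding their vectors.

Let $U$ be the sum of all $a_i(e)$ in the input, and let
$Y=\Delta\times[0,U]$. The set $Y$ and the function $\ell$ stay the same
throughout the recursion. We order the points $y=(x,z)$ of $Y$ by comparing
$(z-\ell(x),x_1,\dots,x_D)$ lexicographically, and denote this total order
by $\succ$. For a graph $H$ with at least two vertices, define
\[
Q(H)=\{(x,z)\in Y: c_x(C)\ge z\text{ for every cut $C$ of $H$}\}.
\]
This polytope contains all points with $z=0$. Let $\opt(H)$ be its largest
point. Solving $\Ptilt$ amounts to computing $\opt(G)$. The answer is
unique, so the error probability can be reduced by repeating the algorithm
and taking the most frequent output.

One minimum cut computation tests whether $y\in Q(H)$. If $H$ is a quotient
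of $G$, then $Q(G)\subseteq Q(H)$. We \emph{glue} graphs $H_1,\dots,H_j$ by
taking disjoint copies and identifying one vertex from each. Every cut of
$H_i$ extends to a cut of the glued graph with the same cost. Every cut of
the glued graph splits some $H_i$, and costs are non-negative. So the
polytope of the glued graph is $\bigcap_iQ(H_i)$.

The next two lemmas are standard. Their proofs are recalled in
Appendix~\ref{app:geo}.

\begin{lemma}\label{lem:basis}
There is a set $\cB$ of at most $D$ cuts of $G$, all tight at $\opt(G)$,
such that every point $y\succ\opt(G)$ of $Y$ violates the constraint of
some cut in $\cB$.
\end{lemma}

\begin{lemma}[Clarkson]\label{lem:clarkson}
The largest point of $Q(H_0)\cap Q(H_1)\cap\dots\cap Q(H_r)$ can be found
in an expected number of at most $6D\ln(r+1)+2$ iterations. Each iteration
computes $\opt$ for $H_0$ glued to at most $6D^2$ of the other graphs, and
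tests the result for membership in $Q(H_1),\dots,Q(H_r)$.
\end{lemma}

We use a failure probability $\zeta=1/(135D)$ and a small constant
$\varepsilon>0$, to be fixed in Section~\ref{sec:alg}. We assume that $G$
has no parallel edges, so $m\le n^2$, and that $n$ exceeds a constant $n_0$
that is large in terms of $d$ and $\varepsilon$.

\subsection{Sampling a forest}

Let $G'$ be a graph with weights $w\ge0$. A partition of its vertices into
$N'\ge2$ parts is \emph{weak} if the edges between different parts have
total weight less than $N'/8$. Let $\pi(G',w)$ be the largest number of
parts in a weak partition, or $1$ if there is no weak partition.

\begin{lemma}\label{lem:forest}
There is a constant $K=K(\zeta)$ with the following property. Given a
quotient $G'$ of $G$ and weights $w\ge0$, one can sample a forest $F$ of
$G'$ in expected time $O(m\,\alpha(m,n))$ such that
\begin{enumerate}
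\item[(i)] $\Pr[e\in F]\le Kw(e)$ for every edge $e$, and
\item[(ii)] with probability at least $1-\zeta$, $F$ has at most
$\pi(G',w)$ components.
\end{enumerate}
\end{lemma}

Growing a tree from partial forests on successive quotients is also the
approach of~\cite{GH}. Plain random contraction would risk the same edge in
each of $\log n$ rounds, and would lose that factor in (i). We therefore
risk an edge only when it is likely to become a loop.

Fix probabilities $p_e$. A \emph{sample} of an edge set contains each edge
$e$ of the set independently with probability $p_e$. An edge is
\emph{absorbed} by a forest if the forest connects its ends.

\begin{algorithm}[ht]
\caption{One round of contraction}\label{alg:round}
\begin{algorithmic}[1]
\REQUIRE a graph with $N$ vertices, probabilities $p_e$, an integer $t\ge1$
\STATE let $E_1$ be the set of all edges
\FOR{$j=1,\dots,t$}
\STATE draw $t$ independent samples of $E_j$
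\STATE let $E_{j+1}$ be the set of edges of $E_j$ whose ends are connected
in at least $t/2$ of these samples
\ENDFOR
\STATE choose one of the $t^2$ samples uniformly, and return a spanning
forest of it
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
The forest $F$ returned by Algorithm~\ref{alg:round} satisfies
\[
\Pr[e\in F]\le p_e\Big(2\Pr[e\text{ is absorbed}]+\frac1t\Big)
\quad\text{and}\quad
\E\sum_{e\text{ not absorbed}}p_e\le21N.
\]
\end{lemma}
\begin{proof}
We have
\[
\Pr[e\in F]\le\frac{p_e}t\sum_{j=1}^t\Pr[e\in E_j],\qquad
\Pr[e\text{ is absorbed}]\ge\frac1{2t}\sum_{j=1}^t\Pr[e\in E_{j+1}].
\]
The two sums differ by at most $1$, which gives the first claim.

For an edge set $X$, let $q_X(e)$ be the probability that a sample of $X$
does not connect the ends of $e$. This probability can only grow when $X$
shrinks. The expected number of bridges in a sample of $X$ is
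$\sum_{e\in X}p_eq_{X-e}(e)$, so
\begin{equation}\label{eq:bridges}
\sum_{e\in X}p_eq_X(e)\le N.
\end{equation}
If the chosen sample is a sample of $E_j$, then by \eqref{eq:bridges} the
edges of $E_j$ contribute at most $N$ to the expectation. It remains to
count the edges that are discarded, that is, lie in $E_j\setminus E_{j+1}$
for some $j$. For such an edge put $q=q_{E_j}(e)$.

Let $\varphi(X)\in[1,N]$ be the expected number of components of a sample
of $X$. For $e\in X$ we have $\varphi(X-e)-\varphi(X)=p_eq_{X-e}(e)$. Remove
the discarded edges one at a time, in order of $j$. Then $\varphi$ never
decreases, and an edge with $q\ge1/4$ raises it by at least $p_e/4$. These
edges therefore contribute at most $4N$.

An edge of $E_j$ with $q<1/4$ is discarded at step $j$ with probability at
most $tq/(t/4)^2=16q/t$, by Chebyshev's inequality. By \eqref{eq:bridges},
such edges contribute at most $16N/t$ per step, and $16N$ in all. \qed
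\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:forest}.}
Put $K_0=672/\zeta$ and $p_e=\min\{1,K_0w(e)\}$. Let $N$ be the number of
vertices of $G'$. In round $i=1,2,\dots$ we run Algorithm~\ref{alg:round}
with $t=i^2$, add the resulting forest to $F$, and contract it. Let $N_i$
be the number of vertices left. We stop as soon as $N_i=1$ or $N_i>N/2^i$.
There are at most $\log N+1$ rounds.

An edge is absorbed in at most one round. Summing the first bound of
Lemma~\ref{lem:round} over the rounds gives
$\Pr[e\in F]\le p_e(2+\sum_ii^{-2})\le4p_e$. This proves (i) with $K=4K_0$.

For (ii), let $X_i=N_i$ if round $i$ is run and $N_i>\pi(G',w)$, and let
$X_i=0$ otherwise. Put $X_0=N_0=N$. Edges with $p_e=1$ are absorbed in
round~1, so every edge that survives a round has $p_e=K_0w(e)$. If $X_i>0$,
then $X_{i-1}=N_{i-1}$, and the current partition is not weak, so $X_i$ is
at most $8$ times the surviving weight. Lemma~\ref{lem:round} gives
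\[
\E X_i\le\frac{8\cdot21}{K_0}\,\E X_{i-1}=\frac\zeta4\,\E X_{i-1}.
\]
If we stop with more than $\pi(G',w)$ components, then $X_i>N/2^i$ for some
$i\ge1$. By Markov's inequality this has probability at most
$\sum_{i\ge1}(\zeta/2)^i\le\zeta$.

We cannot afford to scan all edges in every round, so we sample lazily.
Number the $O(\log^5N)$ possible samples of all rounds consecutively. Each
edge is \emph{hit} at each index independently with probability $p_e$, and
the sample at an index consists of the edges of the current set $E_j$ that
are hit there. We store each edge in the bucket of its next hit, found by
drawing a geometric variable. The components of $F$ are kept in a
union--find structure.

When an edge is hit, two finds give its current ends. If they coincide, we
delete the edge for good. This happens at most $m$ times. Otherwise we
schedule its next hit, and test whether it lies in $E_j$. The test takes
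$O(t^2)$ time, using stored component labels of the earlier samples of the
round.

Round 1 has one sample and takes $O(m)$ time. Round $i\ge2$ has $i^4$
samples, on at most $N/2^{i-1}$ vertices. By Lemma~\ref{lem:round}, each
has at most $21N/2^{i-2}$ hits on non-loops in expectation. Apart from
deletions, the expected number of operations is thus
$O(m+\sum_ii^8N/2^i)=O(m)$. Union--find~\cite{Tar75} multiplies this by
$O(\alpha(m,n))$. \qed

\subsection{Choosing the parameter}

We will apply Lemma~\ref{lem:forest} with weights $c_x/z$. To make
progress, we need a small graph whose constraints force $\pi(G',c_x/z)$ to
be small. The first construction works for every $G'$ and gains a factor
$\sqrt{\log n}$. It is an $\varepsilon$-net argument in the sense
of~\cite{HW87}.

\begin{lemma}\label{lem:local}
Let $G'$ be a quotient of $G$ with $N\ge2$ vertices. In $O(m)$ time one can
construct a quotient $H_0$ of $G'$, with at least two and at most
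$n^{o(1)}$ vertices and with $n^{o(1)}$ edges, such that with probability
at least $1-\zeta$,
\[
\pi(G',c_x/z)\le\max\{1,N/\sqrt{\log n}\}
\quad\text{for all $(x,z)\in Q(H_0)$ with $z>0$.}
\]
\end{lemma}
\begin{proof}
Merge the parallel edges of $G'$. Put $b=4\lceil\sqrt{\log n}\rceil$ and
$\kappa=b+Db^2$. For each vertex $u$ and each coordinate $i$, use
linear-time selection to draw arcs from $u$ to the $\kappa$ neighbours $u'$
with largest $a_i(uu')$, or to all neighbours if there are fewer. Let $R$
consist of $\lceil\log^3n\rceil$ independent uniform vertices. Let $W$ be
the set of vertices reachable from $R$ along fewer than $b$ arcs, so
$|W|\le|R|(D\kappa)^b=n^{o(1)}$. Obtain $H_0$ by identifying all vertices
outside $W$ and merging parallel edges.

Given $(x,z)$ with $z>0$, call a vertex \emph{poor} if it lies in a cut $S$
of $G'$ with $|S|\le b$ and $c_x(S)<z/2$. The set of poor vertices is
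determined by the signs of at most $(N+1)^b$ affine functions of $(x,z)$.
As the dimension is fixed, there are only $n^{O(b)}$ possibilities for this
set. The sample $R$ misses a given set of at least $N/b$ vertices with
probability at most $\exp(-\log^3n/b)$. So, with probability at least
$1-\zeta$, $R$ contains a poor vertex for every $(x,z)$ that has at least
$N/b$ of them. Assume that this is the case.

We claim that if some $v\in R$ is poor, then $(x,z)\notin Q(H_0)$. Let $S$
witness that $v$ is poor. Call an edge \emph{heavy} if its cost is at least
$z/b^2$, and let $S'$ be the set of vertices reachable from $v$ by heavy
edges inside $S$. At most $b^2/4$ edges join $S'$ to $S\setminus S'$, and
none is heavy. Hence $c_x(S')<z/2+z/4<z$.

Now let $uu'$ be a heavy edge with $u\in S$. Some coordinate $i$ has
$x_ia_i(uu')\ge z/(Db^2)$. Fewer than $b$ neighbours of $u$ inside $S$
satisfy this inequality, and fewer than $Db^2$ outside $S$ do, because
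$c_x(S)<z/2$. So we drew the arc from $u$ to $u'$. It follows that
$S'\subseteq W$, and $S'$ is a violated cut of $H_0$. This proves the claim.

Thus every $(x,z)\in Q(H_0)$ with $z>0$ has fewer than $N/b$ poor vertices.
Suppose a weak partition for $c_x/z$ has $N'\ge4N/b$ parts. The weights of
its parts, as cuts, sum to less than $N'/4$, so fewer than $N'/2$ parts
have weight at least $1/2$. Fewer than $N/b\le N'/4$ parts have more than
$b$ vertices. More than $N'/4\ge N/b$ parts remain, and all their vertices
are poor. This is a contradiction, so $N'<4N/b\le N/\sqrt{\log n}$. \qed
\end{proof}

Once few vertices are left, a cut sparsifier finishes the job. The proof is
in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $G'$ be a quotient of $G$ with $2\le N\le n/\log^5n$ vertices. In
$O(m)$ expected time one can construct a graph $H_0$ on the same vertices
such that, with probability at least $1-\zeta$, it has at most
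$\varepsilon m$ edges, $Q(G)\subseteq Q(H_0)$, and $\pi(G',c_x/z)=1$ for
all $(x,z)\in Q(H_0)$ with $z>0$.
\end{lemma}

\subsection{From a tree to small quotients}

Let $k=\lceil11KD/\zeta\rceil$. This constant depends only on $d$.

\begin{lemma}\label{lem:blocks}
Given a spanning tree $F$ of $G$, one can construct in $O(m)$ time a family
of $O(k/\varepsilon)^{2k}$ quotients of $G$, each with at most
$\varepsilon m$ edges and between $2$ and $\varepsilon n$ vertices, such
that every cut $C$ with $|F\cap\delta(C)|\le k$ is a cut of one of them.
\end{lemma}
\begin{proof}
Root $F$ and list the vertices in preorder. Give $v$ the size
$\deg(v)/(2m)+1/n$, so that the total size is $2$. Put
$\eta=\varepsilon/(8k)$. Split the list greedily into consecutive blocks,
each of which is a single vertex or has size at most $\eta$. Two
consecutive blocks have total size more than $\eta$, so the number $g$ of
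blocks satisfies $2\le g\le4/\eta+1$.

For each choice of at most $2k$ blocks with more than one vertex, leave
these blocks intact, contract each other block to a vertex, and merge
parallel edges. The result has at most $4k\eta m+g^2\le\varepsilon m$ edges
and at most $2k\eta n+g\le\varepsilon n$ vertices.

If $|F\cap\delta(C)|\le k$, then one side of $C$ is the symmetric
difference of at most $k$ rooted subtrees. Each subtree is an interval of
the list, so $C$ splits at most $2k$ blocks. It is a cut of the quotient
that leaves those blocks intact. \qed
\end{proof}

\subsection{The algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} maintains a family $\cH$ of quotients of $G$, whose
size $r$ is at most $D\cdot O(k/\varepsilon)^{2k}$. The subroutine
$\textsc{Meet}(H_0,\cH)$ seeks the largest point of
$Q(H_0)\cap\bigcap_{H\in\cH}Q(H)$. It runs the procedure of
Lemma~\ref{lem:clarkson} for at most
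$J=\lceil3(6D\ln(r+1)+2)/\zeta\rceil$ iterations. Each value of $\opt$ is
computed by $O(\log(J/\zeta))$ recursive calls to
Algorithm~\ref{alg:main}, so that its error probability is at most
$\zeta/(3J)$. Each membership test is repeated until its error probability
is at most $\zeta/(3J(r+1))$. If each recursive call succeeds with
probability at least $2/3$, then \textsc{Meet} fails with probability at
most $\zeta$.

\begin{algorithm}[ht]
\caption{Randomized algorithm for $\Ptilt$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a graph $G$ with cost vectors $a(e)$
\ENSURE $\opt(G)$, with probability at least $2/3$
\STATE merge parallel edges; if $n\le n_0$, list all cuts and solve the
linear program
\STATE $\cH\leftarrow\emptyset$
\FOR{phase $1,\dots,D$}
\STATE $F\leftarrow\emptyset$
\FOR{stage $j=1,\dots,11$, as long as $F$ is not a spanning tree}
\STATE let $G'=G/F$, keeping parallel edges
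\STATE build $H_0$ from $G'$ by Lemma~\ref{lem:local} if $j\le10$, and by
Lemma~\ref{lem:sparse} if $j=11$
\STATE $(x^j,z^j)\leftarrow\textsc{Meet}(H_0,\cH)$; if $z^j=0$, return this
point
\STATE sample a forest $F_j$ of $G'$ by Lemma~\ref{lem:forest}, with
weights $w_j=c_{x^j}/z^j$
\STATE $F\leftarrow F\cup F_j$
\ENDFOR
\STATE add to $\cH$ the quotients given by Lemma~\ref{lem:blocks} for $F$
\ENDFOR
\STATE return $\textsc{Meet}(H_0,\cH)$, where $H_0$ is any member of $\cH$
\end{algorithmic}
\end{algorithm}

The algorithm gives up, and returns a fixed point of $Y$, in three cases:
$G'$ has more than $n/\log^5n$ vertices in stage 11, $H_0$ has more than
$\varepsilon m$ edges, or $F$ is not spanning at the end of a phase.

Every recursive call is then made on a graph with at most $\beta m$ edges
and $\beta n$ vertices, where $\beta=(6D^2+1)\varepsilon$. Since
$J=O(\log(1/\varepsilon))$, the number of recursive calls is at most
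$q=O(\log^2(1/\varepsilon))$, with constants that depend only on $d$. We
fix $\varepsilon$ so small that $q\beta\le1/2$, and then we fix $n_0$.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns $\opt(G)$ with probability at least $2/3$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $y^*=\opt(G)$, and fix a set $\cB$ as in
Lemma~\ref{lem:basis}. Four things can go wrong in a stage:
\begin{enumerate}
\item[(a)] $H_0$ lacks the properties in Lemma~\ref{lem:local} or
Lemma~\ref{lem:sparse};
\item[(b)] \textsc{Meet} returns a wrong point;
\item[(c)] $F_j$ has more than $\pi(G',w_j)$ components;
\item[(d)] some $C\in\cB$ has $|F_j\cap\delta(C)|>(KD/\zeta)\,w_j(C)$.
\end{enumerate}
Each has probability at most $\zeta$, conditioned on everything before it.
For (d) this follows from Lemma~\ref{lem:forest}(i) and Markov's
inequality. That bound holds edge by edge, so $C$ need not be a cut of
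$G'$. Counting also the last call to \textsc{Meet}, the total failure
probability is at most $(44D+1)\zeta\le1/3$. Assume that nothing goes
wrong.

In every phase, at most $n/\log^5n$ vertices are left after ten stages, and
$F$ is spanning after eleven. So the algorithm does not give up. All
polytopes passed to \textsc{Meet} contain $Q(G)$. Hence each point
$y^j=(x^j,z^j)$ satisfies $y^j\succeq y^*$. If $z^j=0$, then $y^j\in Q(G)$,
so $y^j=y^*$ and the output is correct.

Call a cut of $\cB$ \emph{captured} if it is a cut of some graph in $\cH$.
We claim that a phase that starts with an uncaptured cut captures a new
one. Let the phase have $s\le11$ stages. Let $\bar y=(\bar x,\bar z)$ be
the convex combination of $y^1,\dots,y^s$ with coefficients proportional to
$1/z^j$. Then
\[
\bar y\succeq y^*,\qquad \frac{c_{\bar x}}{\bar z}=\frac1s\sum_{j=1}^sw_j,
\]
and $\bar y$ satisfies the constraints of all captured cuts. If
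$\bar y\succ y^*$, then $\bar y$ violates some $C\in\cB$, which must be
uncaptured. If $\bar y=y^*$, take any uncaptured $C\in\cB$; it is tight at
$\bar y$. In both cases $c_{\bar x}(C)\le\bar z$, that is,
$\sum_jw_j(C)\le s$. Since (d) does not occur,
\[
|F\cap\delta(C)|\le\frac{KD}{\zeta}\sum_{j=1}^sw_j(C)\le k.
\]
By Lemma~\ref{lem:blocks}, $C$ is captured at the end of the phase.

After $D$ phases all of $\cB$ is captured. The last call to \textsc{Meet}
returns a point $y\succeq y^*$ that satisfies every constraint of $\cB$. By
Lemma~\ref{lem:basis}, $y=y^*$. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:rand}.}
By Lemmas~\ref{lem:tilt} and~\ref{lem:correct}, and a constant number of
repetitions, it remains to bound the running time. Apart from recursion, a
call makes $O(1)$ minimum cut computations and $O(1)$ uses of
Lemmas~\ref{lem:forest} and~\ref{lem:local}--\ref{lem:blocks}. At depth $i$
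there are at most $q^i$ calls, each on at most $\beta^im$ edges and
$\beta^in$ vertices. Scaling $m$ and $n$ down by the same factor does not
increase $\alpha$. The total expected time is therefore
\[
\sum_{i\ge0}(q\beta)^i\cdot O\big(T(m,n)+m\,\alpha(m,n)\big)
=O\big(T(m,n)+m\,\alpha(m,n)\big).
\]
The recursion has depth $O(\log n)$, and each level only adds costs and
multiplies them by fixed rationals. Every point computed solves a linear
system of constant size in such numbers. So all numbers have polynomial bit
length. \qed

\section{A deterministic algorithm}\label{sec:det}

\begin{theorem}\label{thm:det}
Problem $\Pmax$ can be solved deterministically in $m\log^{2d+O(1)}n$ time,
and problem $\PNB$ in $m\log^{O(1)}n$ time.
\end{theorem}

A minimum cut algorithm used as a black box is not enough for our proof of
this theorem. We use the following result, which comes from packing trees,
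as in~\cite{Kar00}, in the deterministic skeleton of~\cite{HLRW}. We need
the form of the skeleton that preserves near-minimum cuts as well as
minimum cuts; for this form see Vaughn~\cite{Vau}.

\begin{proposition}[\cite{HLRW,Vau}]\label{prop:trees}
There are a rational constant $\varepsilon_0>0$ and a deterministic
$m\log^{O(1)}n$ time algorithm that, given a connected graph with
polynomially bounded positive integer weights, outputs $\log^{O(1)}n$ trees
on its vertex set with this property: every cut of weight at most
$1+\varepsilon_0$ times the minimum crosses one of the trees at most twice.
\end{proposition}

An algorithm is \emph{affine} if the only operations it applies to
quantities that depend on the parameter are addition, multiplication by
constants, and comparison. A \emph{batch} is a set of such comparisons none
of which depends on the outcome of another.

\begin{lemma}\label{lem:affine}
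The value $Z(\mu)$ and a minimum cut can be computed by a deterministic
affine algorithm with $m\log^{O(1)}n$ operations and $O(\log n)$ batches.
\end{lemma}
\begin{proof}
Merge parallel edges and put $w=c_\mu$. Sort the edges with a sorting
network of depth $O(\log m)$~\cite{AKS}. The order determines the smallest
weight $B$ in a maximum spanning tree, and $B\le Z(\mu)\le mB$. If $B=0$,
the fundamental cut of that tree edge has weight $0$ and we are done.

Otherwise put $\gamma=\varepsilon_0B/m$ and
\[
\hat w(e)=\max\big\{1,\lceil\min\{w(e),mB\}/\gamma\rceil\big\}.
\]
These integers are $O(m^2)$. We find them all by simultaneous binary
searches, in $O(\log m)$ batches that compare $w(e)$ with multiples of $B$.
Every cut has $\gamma\hat w(C)\ge Z(\mu)$. A minimum cut for $w$ has
$\gamma\hat w(C)\le Z(\mu)+m\gamma\le(1+\varepsilon_0)Z(\mu)$. So it
crosses at most twice one of the trees that Proposition~\ref{prop:trees}
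gives for $\hat w$. Computing these trees involves no further operation on
the parameter. We now treat all the trees in parallel.

Using heavy paths~\cite{ST83}, number the edges of a tree $1,\dots,n-1$ so
that every tree path is a union of $O(\log n)$ intervals. Add a dummy index
$0$ that lies on no path. A pair $f\ne g$ of indices defines a cut. This
cut contains the edge $uv$ exactly when one of $f,g$, but not both, lies on
the tree path from $u$ to $v$. The pairs $(f,g)$ with this property form a
disjoint union of $O(\log^2n)$ rectangles, to which we give the weight
$w(uv)$. We also put a weight $(m+1)B$ on each diagonal cell. The task is
now to find a cell of least total weight.

Build a segment tree on the columns, and assign each rectangle to
$O(\log n)$ of its nodes in the usual way. For a node $v$ and a row $f$,
let $h_v(f)$ be the least weight of a cell of row $f$ in the columns of
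$v$, counting only rectangles assigned to $v$ or its descendants. Then
$h_v(f)$ is the weight assigned to $v$ that covers row $f$, plus the
smaller of the values of the two children. It changes only at rows where
one of the counted rectangles starts or ends, so $O(m\log^3n)$ values
suffice in all. We compute them bottom-up, with one batch per level. A
tournament among the root values of all the trees takes $O(\log n)$ more
batches, and yields a minimum cut. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:det}.}
Apply Proposition~\ref{prop:CM} of the appendix to the concave function
$Z-\ell$ and the algorithm of Lemma~\ref{lem:affine}. This solves $\Ptilt$
in time $m\log^{O(1)}n\cdot O(\log^2n)^d$. For $\PNB$, use
Lemma~\ref{lem:tilt}, and compute its initial minimum cut by
Lemma~\ref{lem:affine}. \qed

\section{Conclusion}

For a fixed number of parameters, and with randomization, the next
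breakpoint and max value problems cost no more than one minimum cut plus
$O(m\,\alpha(m,n))$ time. The bound one would most like is $O(T(m,n))$ for
every $T$ and at every density. We obtain it when $m\ge n\log^*n$ or
$T(m,n)=\Omega(m\,\alpha(m,n))$, but not for the sparsest graphs when $T$
is linear. The factor $\alpha(m,n)$ comes only from the union--find
structure in Lemma~\ref{lem:forest}, so a linear-time sampler with the two
properties of that lemma would remove it.

Our constants grow very quickly with $d$, and we have not tried to optimize
them. We do not know a deterministic algorithm whose power of $\log n$ is
independent of $d$. The question in~\cite{AMQ} about symmetric submodular
functions is not addressed here, since our methods depend on spanning
trees.

\section{Appendix}

\subsection{Geometric tools}\label{app:geo}

Let $Q_0\subseteq Y$ and $Q_1,\dots,Q_r$ be polyhedra whose intersection
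has a largest point $y^*$. The set $\{y\in Q_0:y\succ y^*\}$ is convex and
misses $\bigcap_{i\ge1}Q_i$, and $Y$ has dimension at most $D$. By Helly's
theorem, it already misses the intersection of at most $D$ of the $Q_i$.
We call such a subfamily a \emph{basis}.

\medskip\noindent\emph{Proof of Lemma~\ref{lem:basis}.}
Take $Q_0=Y$ and one halfspace for each cut, and let $\cB$ be a minimal
basis. Suppose $C\in\cB$ is not tight at $y^*$. By minimality, some
$y\succ y^*$ satisfies the other constraints of $\cB$. Points of the
segment $(y^*,y]$ close to $y^*$ then satisfy all of $\cB$ and are larger
than $y^*$, a contradiction. \qed

\medskip\noindent\emph{Proof of Lemma~\ref{lem:clarkson}}
(following~\cite{Cla95}).
The case $r=0$ is trivial. Give each of $H_1,\dots,H_r$ multiplicity $1$.
In each iteration, draw $6D^2$ of them independently in proportion to
multiplicity, glue them to $H_0$, and compute the optimum $y$. If $y$ lies
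in every $Q(H_i)$, return it. Otherwise, if the graphs with
$y\notin Q(H_i)$ carry at most a fraction $1/(3D)$ of the total
multiplicity, double their multiplicities.

Among $6D^2+1$ draws, at most $D$ are violated by the optimum of the
others, since each such draw belongs to every basis. By symmetry, the
expected violated fraction is less than $1/(6D)$. So an iteration returns
or doubles with probability at least $1/2$. Each doubling affects a member
of a fixed basis of the whole family. After $u\ge1$ doublings we have
$2^{u/D}\le r(1+\frac1{3D})^u$, and so $u\le3D\ln r$. \qed

\medskip
Section~\ref{sec:det} uses multidimensional parametric search in the
following form.

\begin{proposition}[Cohen and Megiddo~\cite{CM93}]\label{prop:CM}
Suppose a concave function on a simplex of fixed dimension $d$ is evaluated
by a deterministic affine algorithm with $W$ operations and $P$ batches.
Then a maximizer can be found deterministically in $O(W(P\log W)^d)$ time.
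\end{proposition}

\subsection{Sparsification}\label{app:sparse}

The \emph{strength} of an edge in a weighted graph is the largest minimum
cut value of an induced subgraph that contains the edge.

\begin{proposition}[Bencz\'ur and Karger~\cite{BK15}]\label{prop:BK}
There is an absolute constant $\rho$ with the following property. In a
graph with at most $n$ vertices, positive weights $w(e)$ and strengths
$s(e)$, keep each edge independently with a probability
$p_e\ge\min\{1,\rho\log n\cdot w(e)/s(e)\}$, and give it weight $w(e)/p_e$
if it is kept. Then, with probability at least $1-1/n$, every cut has
between $2/3$ and $4/3$ times its original weight.
\end{proposition}

We need lower bounds on strengths in linear time, for weights of arbitrary
size. We get them by combining successive maximum spanning forests, used
for sparsification in~\cite{ADKKP,FdV}, with the sampling argument of
Karger, Klein and Tarjan~\cite{KKT}.

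\medskip\noindent\emph{Proof of Lemma~\ref{lem:sparse}.}
Choose a rational constant $0<\theta\le\varepsilon\zeta/(8D)$. Put
$t=\lceil\rho\log n/\theta\rceil$, $f=\lfloor t\ln m\rfloor+1=O(\log^2n)$
and $p=1/\lceil\log n\rceil^2$. We treat each coordinate $i$ separately,
with weights $w=a_i$, and ignore edges of weight $0$. Order the edges by
non-increasing weight, breaking ties by index.

Select each edge with probability $p$, and sort the selected edges. In this
order, insert each into the first of the forests $\Phi_1,\dots,\Phi_f$ in
which it closes no cycle, if there is one. With explicit component labels
this takes $O(pm(f+\log m)+fN\log N)=O(m)$ expected time. Call an edge $e$
of $G'$ \emph{covered} if its ends are connected in $\Phi_f$ by edges that
precede $e$. This is one nearest common ancestor query in the tree of
merges of $\Phi_f$, followed by one comparison. So all edges can be
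classified in $O(m)$ time~\cite{HT84}.

Whether $e$ is covered depends only on the selection of earlier edges. An
uncovered edge that is selected enters one of the forests. Hence the
expected number of uncovered edges is at most
$fN/p=O(N\log^4n)=o(m)$.

We claim that a covered edge $e$ has strength at least $t\,w(e)$. Let
$\Gamma$ be the unweighted multigraph formed by $e$ and the edges of
$\Phi_1,\dots,\Phi_f$ that precede $e$, and restrict the forests to
$\Gamma$. Each $\Phi_j$ is then a spanning forest of
$\Gamma\setminus(\Phi_1\cup\dots\cup\Phi_{j-1})$, and $e$ is in none of
them. Contract the maximal $t$-edge-connected subgraphs of $\Gamma$ to get
$\Gamma'$. No subgraph of $\Gamma'$ with two or more vertices is
$t$-edge-connected. By splitting repeatedly along cuts with fewer than $t$
edges, we see that every edge set $X$ of $\Gamma'$ has rank at least
$|X|/t$.

Take for $X$ the edges of $\Gamma'$ outside
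$\Phi_1\cup\dots\cup\Phi_{j-1}$. The edges of $\Phi_j\cap X$ span $X$ in
$\Gamma'$, so removing $\Phi_j$ removes at least a fraction $1/t$ of $X$.
As $m(1-1/t)^f<1$, no edge of $\Gamma'$ lies outside all $f$ forests. Thus
$e$ lies in a $t$-edge-connected subgraph of $\Gamma$. All edges of
$\Gamma$ have weight at least $w(e)$, and the claim follows.

Now keep every uncovered edge, and keep each covered edge with probability
$\theta$. Reweight as in Proposition~\ref{prop:BK}, and multiply all
weights by $3/2$. A kept edge receives the vector that has this weight in
coordinate $i$ and $0$ elsewhere. Let $H_0$ consist of the kept edges for
all $D$ coordinates, together with a spanning tree of zero cost.

The expected number of kept edges is at most
$D(\theta m+o(m))\le\varepsilon\zeta m/4$. So $H_0$ has at most
$\varepsilon m$ edges with probability at least $1-\zeta/2$. With
probability at least $1-D/n\ge1-\zeta/2$, the costs $\hat c_x$ of $H_0$
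satisfy
\[
c_x(C)\le\hat c_x(C)\le2c_x(C)\quad\text{for all $x\in\Delta$ and all cuts
$C$ of $G'$,}
\]
because this holds in each coordinate. The left inequality gives
$Q(G)\subseteq Q(H_0)$. If $(x,z)\in Q(H_0)$ and $z>0$, the right
inequality shows that every cut of $G'$ has weight at least $1/2$ under
$c_x/z$. A partition into $N'\ge2$ parts then has weight at least $N'/4$,
and is not weak. \qed

\end{document}
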